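\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amsfonts,mathtools}
\usepackage{fullpage}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage{hyperref}

\title{Submodular Cover via Polymatroid Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}

\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\supp}{\mathrm{supp}}

\begin{document}

\maketitle

\begin{abstract}
Set Cover, Feedback Vertex Set and several network design problems all ask for a smallest set on which a monotone submodular function attains its maximum. For this general problem, called Submodular Cover, Wolsey (1982) proved that the greedy algorithm is an $H(k)$-approximation when the function is integral and has value at most $k$ on singletons. Here $H(k)$ is the $k$-th harmonic number.

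For Set Cover, Duh and F\"urer (1997) lowered this factor to $H(k)-\frac12$. Their analysis follows alternating paths through the points to be covered, and a submodular function has no such points. For problems such as Set Multicover and Minimum Label Spanning Tree, the known factor is $H(k)-\frac16$, obtained by running the greedy algorithm until a matching problem remains.

In this work, we obtain the factor $H(k)-\frac12$ for every function that is given by a linear representation, and the factor $H(k)-\frac13+\varepsilon$ for every function that is given by a value oracle. Both algorithms are deterministic. The first result improves the known factors for the two problems above, and gives a $\frac43$-approximation for Feedback Vertex Set in graphs of maximum degree four. The proofs replace alternating paths by exchange arguments that are valid in every polymatroid.
\end{abstract}

\section{Introduction}

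In a covering problem one selects few items that together meet a requirement. Often the progress towards the requirement has diminishing returns. This happens when we count covered points, merged connected components, or the dimension lost by the cycle space of a graph. The standard model for such problems is a \emph{polymatroid}, that is, a monotone submodular function $f:2^E\to\mathbb{Z}_{\geq0}$ with $f(\emptyset)=0$. It is a \emph{$k$-polymatroid} if $f(\{e\})\leq k$ for every $e\in E$.

\begin{definition}[Submodular Cover]
Let $f$ be a polymatroid on a finite set $E$. A set $S\subseteq E$ is a \emph{cover} if $f(S)=f(E)$. The task is to find a cover with as few elements as possible.
\end{definition}

Wolsey~\cite{Wol82} showed that the greedy algorithm approximates this problem within $H(k)\coloneqq\sum_{j=1}^k\frac1j$ on $k$-polymatroids. The leading term cannot be improved, since it is NP-hard to achieve $\ln k-O(\ln\ln k)$ already for Set Cover with sets of size at most $k$~\cite{Tre01}. For small $k$, however, additive constants account for much of the guarantee, and for Set Cover they have been studied at length. Goldschmidt, Hochbaum, and Yu~\cite{GHY93} obtained $H(k)-\frac16$ by stopping the greedy algorithm once the remaining instance is an edge cover problem. Halld\'orsson~\cite{Hal96} obtained $H(k)-\frac13$, and Duh and F\"urer~\cite{DF97} obtained $H(k)-\frac12$. For $k=3$, these steps lead from $\frac{11}{6}$ down to $\frac43$.

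The first of these steps is known to generalize. It gives $H(k)-\frac16$ for Set Multicover~\cite{FK05} and for Minimum Label Spanning Tree~\cite{HMS07}. Combined with the approximation scheme for matroid matching of Lee, Sviridenko, and Vondr\'ak~\cite{LSV13}, the same argument gives $H(k)-\frac16+\varepsilon$ for all $k$-polymatroids. The analysis of Duh and F\"urer, on the other hand, compares two partitions of the same set of points. To our knowledge, it has remained open whether their bound holds beyond set systems, even for spanning trees. A natural setting for this question is the following class, for which Lov\'asz~\cite{Lov80,Lov81} solved the case $k=2$ exactly.

\begin{definition}[Linear Submodular Cover]
The input is a matrix over a finite field or over $\mathbb{Q}$, whose columns are partitioned into blocks indexed by $E$. The task is to solve Submodular Cover for the polymatroid in which $f(S)$ is the rank of the union of the blocks in $S$.
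\end{definition}

\paragraph{Our results and techniques.}
Our main theorem extends the Duh--F\"urer bound to this entire class.

\begin{theorem}\label{thm:linear}
Linear Submodular Cover on $k$-polymatroids, $k\geq2$, has a deterministic $(H(k)-\frac12)$-approximation algorithm. Its running time is polynomial even if $k$ is part of the input.
\end{theorem}

We record three consequences; the problems are defined in Appendix~\ref{app:applications}.

\begin{corollary}\label{cor:applications}
The following factors can be achieved in deterministic polynomial time, for unit costs.
\begin{enumerate}
\item[(a)] $H(\Delta-1)-\frac12$ for Feedback Vertex Set in graphs of maximum degree $\Delta\geq3$.
\item[(b)] $H(k)-\frac12$ for Minimum Label Spanning Tree with at most $k$ edges per label, and for Minimum Connected Spanning Subhypergraph with hyperedges of size at most $k+1$.
\item[(c)] $H(k)-\frac12$ for Set Multicover with sets of size at most $k$.
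\end{enumerate}
\end{corollary}

Feedback Vertex Set is polynomially solvable for $\Delta=3$~\cite{UKG88} and APX-hard for $\Delta=4$~\cite{Riz09}. For $\Delta=4,5,6$, part (a) gives $\frac43$, $\frac{19}{12}$ and $\frac{107}{60}$. The factor $2-\frac{2}{3\Delta-2}$ of Bafna, Berman, and Fujito~\cite{BBF95} equals $\frac95$, $\frac{24}{13}$ and $\frac{15}{8}$ for these degrees, and the greedy algorithm followed by matroid matching gives $\frac53$ for $\Delta=4$.

Our second theorem needs no representation.

\begin{theorem}\label{thm:general}
For every fixed $\varepsilon>0$, Submodular Cover on $k$-polymatroids given by a value oracle, $k\geq3$, has a deterministic $(H(k)-\frac13+\varepsilon)$-approximation algorithm.
\end{theorem}

Both proofs describe a solution by an integer vector that records how much of $f(E)$ each selected element pays for. Elements that pay for only one unit are the expensive ones, so we look for large independent vectors in which no entry equals $1$. We call these vectors \emph{proper}.

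For Theorem~\ref{thm:linear} we use the rule of Duh and F\"urer: a greedy step is accepted only if it does not increase the number of expensive elements that will be needed. The difficulty is to bound the loss caused by the rejected steps. We show that a proper vector that is not maximum can be enlarged so that its entries of value at least $3$ lose at most one unit in total. Applying this repeatedly to the \emph{optimal} solution yields one inequality per greedy phase, and these inequalities add up to $H(k)-\frac12$.

Linearity is used only to compute maximum proper vectors. With a value oracle this takes exponentially many queries, since it contains matroid matching~\cite{JK82,Lov81}. For Theorem~\ref{thm:general} we prove that local search with moves of constant size finds a nearly maximum proper vector. This is too coarse for testing a single greedy step, which explains the difference of $\frac16$ between the two theorems. We do not know whether $H(k)-\frac12+\varepsilon$ is achievable with a value oracle.

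\paragraph{Related work.}
For Set Cover itself and $k\geq4$, the bound of Duh and F\"urer was improved further by means of set packing~\cite{ACK09,FY11,Lev09}, with a saving over $H(k)$ that tends to $0.6402$ in~\cite{FY11}. We claim no improvement for this special case. For weighted Set Cover, see~\cite{GLL23,HL05}; all our results concern unit costs.

Forbidding the value $1$ is a constraint of the kind studied in the general factor problem of Cornu\'ejols~\cite{Cor88}. Szab\'o~\cite{Sza08}, proving a conjecture of Recski with a method of Seb\H{o}, showed that such constraints are tractable in linear matroids. Our Theorem~\ref{thm:compute} is a variant of his result, and we include a short proof of the form we need. Our analysis of local search is modelled on the induction of Lee, Sviridenko, and Vondr\'ak~\cite{LSV13} for matroid matching.

\paragraph{Organization of material.}
Section~\ref{sec:proper} introduces proper vectors. Section~\ref{sec:algorithm} presents the algorithm for linear polymatroids and derives its guarantee from two statements that are proved in Section~\ref{sec:augment}. Section~\ref{sec:general} treats general polymatroids, and Section~\ref{sec:limits} shows that both analyses are tight. Routine proofs are collected in Appendix~\ref{app:proofs}.

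\section{From Submodular Cover to proper vectors}\label{sec:proper}

\subsection{Independent vectors}

We fix a $k$-polymatroid $f$ on $E$, and write $r\coloneqq f(E)$ and $\OPT$ for the size of a smallest cover. All vectors indexed by $E$ are integral. Inequalities, minima and maxima of vectors are taken entrywise. We write $x(S)\coloneqq\sum_{e\in S}x_e$, $|x|\coloneqq x(E)$ and $x^+\coloneqq\max(x,0)$. The characteristic vector of a set $U$ is $\chi_U$, and $\chi_e\coloneqq\chi_{\{e\}}$.

A vector $x\geq0$ is \emph{independent} if $x(S)\leq f(S)$ for all $S\subseteq E$. It is a \emph{base} if moreover $|x|=r$. The entries of an independent vector are at most $k$, and every nonnegative vector below it is independent. The next fact is classical~\cite{Edm70}; a proof is recalled in Appendix~\ref{app:fact}.

\begin{fact}\label{fact:basic}
\hfill
\begin{enumerate}
\item[(a)] If $p$ and $a$ are independent and $|p|<|a|$, then there is an element $e$ with $p_e<a_e$ such that $p+\chi_e$ is independent.
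\item[(b)] Every cover contains the support of a base.
\end{enumerate}
\end{fact}

We use part (a) mostly in the following two forms.

\begin{lemma}\label{lem:exchange}
Let $p$ and $a$ be independent, and let $0\leq q\leq(a-p)^+$.
\begin{enumerate}
\item[(a)] There is a vector $0\leq q'\leq q$ with $|q'|\geq|q|-|(p-a)^+|$ such that $p+q'$ is independent.
\item[(b)] There is a vector $0\leq v\leq(p-a)^+$ with $|v|\leq|q|$ such that $p+q-v$ is independent.
\end{enumerate}
\end{lemma}

\begin{proof}
Repeated use of Fact~\ref{fact:basic}(a) gives an independent $p'$ with $p\leq p'\leq\max(p,a)$ and $|p'|\geq|a|$. Since $|\max(p,a)|=|a|+|(p-a)^+|$, the vector $p'-p$ falls short of $(a-p)^+$ by at most $|(p-a)^+|$ units in total. Hence $q'\coloneqq\min(q,p'-p)$ satisfies (a).

For (b), let $m\coloneqq\min(p,a)+q$. This vector is independent because $m\leq a$. We have $(p-m)^+=(p-a)^+$ and $(m-p)^+=q$. By (a), applied to $m$ and $p$, the vector $m+(p-a)^+-v=p+q-v$ is independent for some $0\leq v\leq(p-a)^+$ with $|v|\leq|q|$.
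\end{proof}

\subsection{Proper vectors}

\begin{definition}[Proper vector]
A vector is \emph{proper} if it is independent and none of its entries equals $1$. We denote by $\nu$ the maximum of $|z|$ over all proper vectors $z$, and we set $s\coloneqq r-\nu$.
\end{definition}

For an independent vector $x$, let $n_1(x)$ be the number of its entries that equal $1$, and let $\hat x$ be obtained by setting these entries to $0$. Then $\hat x$ is proper. In particular,
\begin{equation}\label{eq:singles}
n_1(y)\geq s\qquad\text{for every base }y.
\end{equation}
In the other direction, proper vectors give covers.

\begin{observation}\label{obs:complete}
Given a proper vector $z$, one can extend $\supp(z)$ in polynomial time to a cover of size at most $|\supp(z)|+r-|z|$.
\end{observation}

Indeed, $f(\supp(z))\geq|z|$. As long as a set is not a cover, submodularity provides an element that increases its value by at least $1$.

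The following theorem is the only place where we use a linear representation. It is proved in Section~\ref{sec:compute}.

\begin{theorem}[A variant of~\cite{Sza08}]\label{thm:compute}
Let $f$ be given by a matrix, and let $c\in\{0,2,3,\dots,r\}^E$. In polynomial time, one can decide whether $c$ is independent and, if so, compute a proper vector $z\geq c$ that maximizes $|z|$.
\end{theorem}

\section{The restricted greedy algorithm}\label{sec:algorithm}

We call a vector $c\geq0$ \emph{safe} if there is a proper vector $z\geq c$ with $|z|=\nu$. Algorithm~\ref{alg:linear} builds a safe vector greedily, starting with the largest entries. Accepting an element $e$ in phase $j$ imposes only the lower bound $z_e\geq j$; it does not fix which $j$ columns of the block of $e$ are used.

\begin{algorithm}[ht]
Compute $\nu$ and set $c\leftarrow0$\;
\For{$j=k,k-1,\dots,3$}{
  \ForEach{$e\in E$ with $c_e=0$}{
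    \lIf{$c+j\chi_e$ is safe}{$c_e\leftarrow j$}
  }
}
Compute a proper vector $z\geq c$ with $|z|=\nu$\;
Return the cover obtained from $z$ by Observation~\ref{obs:complete}\;
\caption{The restricted greedy algorithm}\label{alg:linear}
\end{algorithm}

We may assume $k\leq r$, so the algorithm runs in polynomial time by Theorem~\ref{thm:compute}. From now on $c$ denotes the final vector, and $c^j$ the vector at the end of phase $j$. Thus $c^j$ consists of the entries of $c$ that are at least $j$. The next theorem, proved in Section~\ref{sec:augment}, says that each phase makes enough progress despite the safety test.

\begin{theorem}\label{thm:progress}
For every base $y$ and every $j\in\{3,\dots,k\}$,
\[
|c^j|\;\geq\;\sum_{e\in E}(y_e-j+1)^+\;-\;\bigl(n_1(y)-s\bigr).
\]
\end{theorem}

With it, the approximation factor follows from a short computation.

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
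Let $y$ be a base whose support lies in an optimal cover, and let $S$ be the output. We have $z\geq c$, and all nonzero entries of $z$ are at least $2$. Therefore $|\supp(z)|\leq|\supp(c)|+\frac12(\nu-|c|)$, and
\[
|S|\;\leq\;|\supp(z)|+s\;\leq\;\frac{r+s}{2}-\sum_{e\in\supp(c)}\Bigl(\frac{c_e}{2}-1\Bigr).
\]
For $t\geq2$ we have $\sum_{j=3}^t\frac{1}{j(j-1)}=\frac12-\frac1t$. This gives
\[
\sum_{e\in\supp(c)}\Bigl(\frac{c_e}{2}-1\Bigr)=\sum_{e\in\supp(c)}\;\sum_{j=3}^{c_e}\frac{c_e}{j(j-1)}=\sum_{j=3}^k\frac{|c^j|}{j(j-1)}.
\]
We now apply Theorem~\ref{thm:progress}. The term $n_1(y)-s$ is nonnegative by~\eqref{eq:singles}, and its coefficients sum to less than $\frac12$. Hence
\[
|S|\;\leq\;\frac{r+n_1(y)}{2}-\sum_{e\in E}\sum_{j=3}^{y_e}\frac{y_e-j+1}{j(j-1)}.
\]
Since $r=\sum_ey_e$, the right-hand side is a sum of contributions of the elements of $\supp(y)$. An element with $y_e=1$ contributes $1$. An element with $y_e=t\geq2$ contributes
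\[
\frac t2-t\Bigl(\frac12-\frac1t\Bigr)+\sum_{j=3}^t\frac1j\;=\;H(t)-\frac12.
\]
Each contribution is at most $H(k)-\frac12$, and there are at most $\OPT$ of them.
\end{proof}

\section{Augmenting proper vectors}\label{sec:augment}

This section proves Theorems~\ref{thm:compute} and~\ref{thm:progress}. Both follow from one lemma, which holds in every polymatroid.

\subsection{The augmentation lemma}

\begin{lemma}\label{lem:augment}
Let $z$ and $z^*$ be proper vectors with $|z|<|z^*|$. Then there is a proper vector $z'$ such that
\begin{enumerate}
\item[(a)] $|z'|>|z|$,
\item[(b)] $z'\geq\min(z,z^*)$,
\item[(c)] $z'-z$ has at most one odd entry, and
\item[(d)] $\sum_{e:\,z_e\geq3}(z_e-z'_e)^+\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a proper vector $x$ \emph{admissible} if $|x|=|z|$, $x\geq\min(z,z^*)$, all entries of $x-z$ are even, and $x_e\geq z_e$ whenever $z_e\geq3$. The vector $z$ is admissible. Choose an admissible $x$ that minimizes $\|x-z^*\|_1$. By Fact~\ref{fact:basic}(a), there is an element $e$ with $x_e<z^*_e$ such that $x+\chi_e$ is independent.

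\medskip
\noindent\textbf{Case 1: $x_e\geq2$.} The vector $z'\coloneqq x+\chi_e$ is proper and satisfies (a)--(d).

\medskip
\noindent\textbf{Case 2: $x_e=0$.} Then $z^*_e\geq2$, because $z^*$ is proper. We apply Lemma~\ref{lem:exchange}(b) with $p=x+\chi_e$, $a=z^*$ and $q=\chi_e$. If it returns $v=0$, then $z'\coloneqq x+2\chi_e$ satisfies (a)--(d). Otherwise, there is an element $g\neq e$ with $x_g>z^*_g$ such that $x+2\chi_e-\chi_g$ is independent.

If $x_g\geq3$, this vector is proper, and we take it as $z'$. Compared with $x$, only the entry of $g$ changes parity, and only this entry decreases. It decreases by one and stays at least $z^*_g$. So (a)--(d) hold.

Finally, suppose that $x_g=2$. Then $z^*_g=0$ because $z^*$ is proper, and $z_g\leq2$ because $x$ is admissible. It follows that $x+2\chi_e-2\chi_g$ is admissible. Its distance to $z^*$ is $\|x-z^*\|_1-4$, which contradicts the choice of $x$.
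\end{proof}

\subsection{Computing maximum proper vectors}\label{sec:compute}

By property (c), an augmentation can be found once a single element is guessed. The remaining task is an instance of linear matroid matching, as we verify in Appendix~\ref{app:parity}.

\begin{lemma}\label{lem:parity}
Let $f$ be given by a matrix, let $\ell\geq0$ be a vector given in unary, and let $0\leq t\leq r$. In polynomial time, one can find an independent vector $x\geq\ell$ such that $|x|=t$ and all entries of $x-\ell$ are even, or decide that there is none.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:compute}]
If $|c|>r$, then $c$ is not independent. Otherwise, Lemma~\ref{lem:parity} with $\ell=c$ and $t=|c|$ tests independence. If $c$ is independent, we start with the proper vector $z\coloneqq c$ and repeat the following step.

Consider the $|E|+1$ assignments of parities to $E$ that disagree with $z$ on at most one element. For each of them, let $\ell_e$ be the smallest integer other than $1$ that is at least $c_e$ and has the parity assigned to $e$. Apply Lemma~\ref{lem:parity} to $\ell$ and every $t$ with $|z|<t\leq r$. Any vector found in this way is proper, is at least $c$, and has a larger sum than $z$; we let it replace $z$.

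There are at most $r$ replacements. Suppose that some proper $z^*\geq c$ has $|z^*|>|z|$. Then the vector $z'$ of Lemma~\ref{lem:augment} satisfies $z'\geq c$ by (b), and it is a solution to one of the calls by (a) and (c). So the procedure stops only at a maximum.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:progress}}

We fix $j\in\{3,\dots,k\}$. Let $m_e\coloneqq\max(c^j_e,\,j-1)$ for $e\in E$, and define the \emph{excess} of a vector $x$ as
\[
X(x)\coloneqq\sum_{e\in E}(x_e-m_e)^+.
\]
The first lemma expresses that the algorithm has missed no safe step.

\begin{lemma}\label{lem:noexcess}
If $z\geq c^j$ is proper and $|z|=\nu$, then $X(z)=0$.
\end{lemma}

\begin{proof}
Suppose that $z_e\geq i\coloneqq m_e+1$ for some $e$. Then $j\leq i\leq k$. As $c^j_e<i$, the element $e$ was accepted neither before nor during phase $i$, so it was tested and rejected in that phase. Let $c'$ be the vector held by the algorithm at that moment. We have $c'\leq c^j$ and $c'_e=0$, and therefore $c'+i\chi_e\leq z$. Thus $c'+i\chi_e$ is safe, a contradiction.
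\end{proof}

Consequently, a base above $c^j$ can have a large excess only if it has many entries equal to $1$.

\begin{lemma}\label{lem:excess}
Every base $w\geq c^j$ satisfies $X(w)\leq n_1(w)-s$.
\end{lemma}

\begin{proof}
The vector $\hat w$ is proper and has the same excess as $w$. Moreover $\hat w\geq c^j$, since no entry of $c^j$ equals $1$. As $c^j$ is safe, there is a proper $z^*\geq c^j$ with $|z^*|=\nu$. Starting from $\hat w$, we apply Lemma~\ref{lem:augment} with this $z^*$ until the sum of the entries reaches $\nu$. By (a), the number of steps is at most $\nu-|\hat w|=n_1(w)-s$. By (b), all vectors obtained are at least $c^j$, so the last one has excess $0$ by Lemma~\ref{lem:noexcess}. Since $m_e\geq2$ for all $e$, only entries of value at least $3$ contribute to the excess. By (d), each step therefore lowers the excess by at most $1$.
\end{proof}

It remains to move from an arbitrary base to one above $c^j$.

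\begin{proof}[Proof of Theorem~\ref{thm:progress}]
By Fact~\ref{fact:basic}(a), there is a base $w$ with $c^j\leq w\leq\max(c^j,y)$. Define $\psi(1)\coloneqq-1$, and $\psi(t)\coloneqq(t-j+1)^+$ for all other integers $t\geq0$. Since $j\geq3$, we have $\psi(0)=\psi(2)=0$, and hence $\psi(t+1)\leq\psi(t)+1$ for all $t\geq0$.

If $c^j_e=0$, then $m_e=j-1$ and $w_e\leq y_e$, so
\[
\psi(y_e)\leq\psi(w_e)+(y_e-w_e+c^j_e).
\]
If $c^j_e>0$, then $w_e\geq c^j_e=m_e\geq3$, so
\[
\psi(y_e)\leq y_e=(w_e-m_e)^++(y_e-w_e+c^j_e).
\]
We add these inequalities over all $e\in E$. The first terms on the right add up to $X(w)-n_1(w)$. The second terms add up to $|c^j|$, because $|y|=|w|$. With Lemma~\ref{lem:excess}, we get
\[
\sum_{e\in E}(y_e-j+1)^+-n_1(y)\;\leq\;X(w)-n_1(w)+|c^j|\;\leq\;|c^j|-s.\qedhere
\]
\end{proof}

\section{Improved approximation for general polymatroids}\label{sec:general}

In this section $f$ is given by a value oracle. Independence of a vector $x$ can then be tested in polynomial time by minimizing the submodular function $S\mapsto f(S)-x(S)$~\cite{GLS81}. A \emph{$t$-improvement} of a proper vector $z$ is a proper vector $z'$ with $|z'|>|z|$ and $\|z'-z\|_1\leq t$. Our goal is the following statement.

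\begin{theorem}\label{thm:local}
Let $\delta>0$ and $t(\delta)\coloneqq6\cdot17^{\lfloor1/(2\delta)\rfloor}$. If a proper vector $z$ has no $t(\delta)$-improvement, then $|z|\geq\nu-\delta r$.
\end{theorem}

The proof of Lemma~\ref{lem:augment} moves towards $z^*$ by exchanging one entry of value $2$ at a time, which may take many steps. We will instead perform many such exchanges at once, so that a constant number of rounds suffices. We then show that a small improvement after a round yields a small improvement before it.

\subsection{Neutral exchanges}

\begin{definition}[Neutral exchange]
A \emph{neutral exchange} for a proper vector $z$ is a pair $(U,D)$ of subsets of $E$ with $|U|=|D|$, such that $z$ equals $0$ on $U$ and $2$ on $D$, and both $z+\chi_U$ and $z+2\chi_U-\chi_D$ are independent. Its \emph{result} is the proper vector $\bar z\coloneqq z+2\chi_U-2\chi_D$.
\end{definition}

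Note that $|\bar z|=|z|$.

\begin{lemma}\label{lem:round}
Let $z$ and $z^*$ be proper vectors with $d\coloneqq|z^*|-|z|>0$. If $z$ has no $6$-improvement, then it has a neutral exchange whose result satisfies $\|\bar z-z^*\|_1=\|z-z^*\|_1-4d$.
\end{lemma}

\begin{proof}
By Fact~\ref{fact:basic}(a), there is a vector $0\leq u\leq(z^*-z)^+$ with $|u|=d$ such that $z+u$ is independent. If $u_e\geq1$ and $z_e\geq2$, then $z+\chi_e$ is a $1$-improvement. If $u_e\geq2$, then $z+2\chi_e$ is a $2$-improvement. Hence $u=\chi_U$ for a set $U$ of $d$ elements, on which $z=0$ and $z^*\geq2$.

Next, we apply Lemma~\ref{lem:exchange}(b) with $p=z+\chi_U$, $a=z^*$ and $q=\chi_U$. It gives a vector $0\leq v\leq(z-z^*)^+$ with $|v|\leq d$ such that $b\coloneqq z+2\chi_U-v$ is independent. The vector $v$ vanishes on $U$.

For any $0\leq v'\leq v$, we can apply Lemma~\ref{lem:exchange}(a) with $p=z+\chi_U-v'$, $a=b$ and $q=\chi_U$. Here $(p-a)^+=v-v'$. We obtain a set $U'\subseteq U$ with $|U'|\geq d-|v|+|v'|$ such that $z+2\chi_{U'}-v'$ is independent. This rules out three situations.
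\begin{itemize}
\item If $|v|<d$, then $v'=0$ yields an improvement of the form $z+2\chi_e$.
\item If $v_g\geq1$ and $z_g\geq3$, then $v'=\chi_g$ yields an improvement of the form $z+2\chi_e-\chi_g$.
\item If $v_g=z_g=2$, then $v'=2\chi_g$ yields an improvement of the form $z+2\chi_e+2\chi_{e'}-2\chi_g$.
\end{itemize}
Therefore $v=\chi_D$ for a set $D$ of $d$ elements on which $z=2$. On $D$ we have $z^*<z$, and so $z^*=0$. The pair $(U,D)$ is a neutral exchange, and each of its $2d$ elements lowers the distance to $z^*$ by $2$.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $\bar z$ be the result of a neutral exchange $(U,D)$ for $z$. If $\bar z$ has a $t$-improvement, then $z$ has a $17t$-improvement.
\end{lemma}

\begin{proof}
Let $w$ be a $t$-improvement of $\bar z$. We start from $w$ and undo most of the exchange. Let $\bar U\subseteq U$ and $\bar D\subseteq D$ consist of the elements on which $w$ agrees with $\bar z$. Thus $w=2$ on $\bar U$ and $w=0$ on $\bar D$, and each of $U\setminus\bar U$ and $D\setminus\bar D$ has at most $t$ elements. We use Lemma~\ref{lem:exchange}(a) three times.

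\medskip
\noindent\textbf{Step 1: restoring the first units on $D$.} Take $p=w$, $a=z+2\chi_U-\chi_D$ and $q=\chi_{\bar D}$. Since $a\geq\bar z$, we have $|(p-a)^+|\leq t$. We obtain $D_1\subseteq\bar D$ with $|\bar D\setminus D_1|\leq t$ such that $w_1\coloneqq w+\chi_{D_1}$ is independent.

\medskip
\noindent\textbf{Step 2: restoring the second units on $D$.} Take $p=w_1-\chi_{\bar U}$, $a=z+\chi_U$ and $q=\chi_{D_1}$. On $\bar U\cup\bar D$ we have $p\leq a$. On all other elements $p$ agrees with $w$. Moreover $a=\bar z-1$ on $U$, and $a\geq\bar z$ outside $U$. Hence $|(p-a)^+|\leq t+|U\setminus\bar U|\leq2t$. We obtain $D_2\subseteq D_1$ with $|D_1\setminus D_2|\leq2t$ such that $w_2\coloneqq w_1-\chi_{\bar U}+\chi_{D_2}$ is independent.

\medskip
\noindent\textbf{Step 3: keeping enough of $U$.} Take $p=w_2$, $a=w_1$ and $q=\chi_{\bar U}$, so that $(p-a)^+=\chi_{D_2}$. After discarding surplus elements, we obtain $U_1\subseteq\bar U$ with $|U_1|=\max(0,|\bar U|-|D_2|)$ such that $w_2+\chi_{U_1}$ is independent.

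\medskip
The vector $w_2+\chi_{U_1}$ equals $1$ exactly on $\bar U\setminus U_1$ and on $D_1\setminus D_2$. Setting these entries to $0$ gives the proper vector
\[
z'\coloneqq w-2\chi_{\bar U\setminus U_1}+2\chi_{D_2}.
\]
Since $|\bar U\setminus U_1|\leq|D_2|$, we have $|z'|\geq|w|>|z|$. Furthermore,
\[
z'-z=(w-\bar z)+2\chi_{(U\setminus\bar U)\cup U_1}-2\chi_{D\setminus D_2}.
\]
The set $D\setminus D_2$ has at most $t+t+2t=4t$ elements. The set $(U\setminus\bar U)\cup U_1$ has $\max(|U\setminus\bar U|,\,|U|-|D_2|)\leq4t$ elements, because $|U|=|D|$. So $\|z'-z\|_1\leq t+8t+8t=17t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Fix a proper $z^*$ with $|z^*|=\nu$ and an integer $d>0$. We show by induction on $i\geq0$ that every proper $z$ with $|z|=\nu-d$ and $\|z-z^*\|_1<4d(i+1)$ has a $(6\cdot17^i)$-improvement.

This is clear if $z$ has a $6$-improvement. Otherwise, Lemma~\ref{lem:round} gives a neutral exchange whose result satisfies $0\leq\|\bar z-z^*\|_1<4di$. In particular $i\geq1$. By induction $\bar z$ has a $(6\cdot17^{i-1})$-improvement, and Lemma~\ref{lem:lift} completes the step.

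Now suppose that $d=\nu-|z|>\delta r$, and let $i\coloneqq\lfloor1/(2\delta)\rfloor$. Then $\|z-z^*\|_1\leq2r<2d/\delta<4d(i+1)$, so $z$ has a $t(\delta)$-improvement.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:general}}

Algorithm~\ref{alg:general} runs the ordinary greedy algorithm until a $3$-polymatroid remains, and then switches to local search. We set $\delta\coloneqq2\varepsilon/3$.

\begin{algorithm}[ht]
Start with $G\leftarrow\emptyset$. While $\max_e f(G\cup\{e\})-f(G)\geq4$, add a maximizer to $G$\;
Define the polymatroid $f'(S)\coloneqq f(G\cup S)-f(G)$ on $E\setminus G$\;
Start with $z\leftarrow0$. While $z$ has a $t(\delta)$-improvement with respect to $f'$, replace $z$ by it\;
Obtain a cover $S'$ for $f'$ from $z$ by Observation~\ref{obs:complete}, and return $G\cup S'$\;
\caption{Greedy algorithm followed by local search}\label{alg:general}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
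The output is a cover. The local search makes at most $3|E|$ improvements, and each is found among at most $(2|E|+1)^{t(\delta)}$ candidates. So the running time is polynomial for fixed $\varepsilon$.

For $3\leq j\leq k$, let $r_j$ be the value of $r-f(G)$ at the first moment when all marginal values are at most $j$. Adding an optimal cover at that moment raises the value of $G$ to $r$, so $\sigma_j\coloneqq j\cdot\OPT-r_j\geq0$ by submodularity. For $j\geq4$, exactly $(r_j-r_{j-1})/j$ elements are added with marginal value $j$. Hence
\begin{equation}\label{eq:greedy}
|G|=\sum_{j=4}^k\frac{\OPT-\sigma_j+\sigma_{j-1}}{j}\;\leq\;\bigl(H(k)-H(3)\bigr)\OPT+\frac{3\cdot\OPT-r_3}{4},
\end{equation}
since each $\sigma_j$ with $j\geq4$ has a negative coefficient in the sum. The inequality also holds for $k=3$, where $G=\emptyset$.

Let $y$ be a base of $f'$ whose support lies in an optimal cover for $f$, and let $b_i$ be the number of its entries equal to $i$. Then $b_1+2b_2+3b_3=r_3$ and $b_1+b_2+b_3\leq\OPT$. As $\hat y$ is proper for $f'$, Theorem~\ref{thm:local} gives $|z|\geq r_3-b_1-\delta r_3$. Using $|\supp(z)|\leq|z|/2$ and $r_3\leq3\cdot\OPT$, we get
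\[
|S'|\;\leq\;r_3-\frac{|z|}{2}\;\leq\;\frac{r_3+b_1}{2}+\varepsilon\cdot\OPT.
\]
Together with~\eqref{eq:greedy}, this yields
\begin{align*}
|G|+|S'|&\leq\Bigl(H(k)-H(3)+\frac34+\varepsilon\Bigr)\OPT+\frac{3b_1+2b_2+3b_3}{4}\\
&\leq\Bigl(H(k)-H(3)+\frac32+\varepsilon\Bigr)\OPT=\Bigl(H(k)-\frac13+\varepsilon\Bigr)\OPT.\qedhere
\end{align*}
\end{proof}

\section{Limitations of the two algorithms}\label{sec:limits}

Neither analysis can be sharpened without changing the algorithm. This is already visible on Set Cover instances of the usual row-and-column type. In such an instance $E$ is a family of sets and $f(S)$ is the size of the union of $S$.

\begin{theorem}\label{thm:tight}
For every $k\geq3$ there is an instance on which Algorithm~\ref{alg:linear} can return a cover of size $(H(k)-\frac12)\OPT$, and an instance on which Algorithm~\ref{alg:general} can return a cover of size $(H(k)-\frac13)\OPT$.
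\end{theorem}

\begin{proof}
The points form a grid with $k$ rows and $n\coloneqq k!$ columns. In both instances every column is a set and all sets have size at most $k$, so $\OPT=n$.

For the first instance, we also partition row $j$ into sets of size $j$, for each $j\geq3$. Suppose that Algorithm~\ref{alg:linear} tests row sets before columns. In phase $j$ it accepts all sets of row $j$. These steps are safe, since the $j-1\geq2$ remaining points of each column can be assigned to that column. Afterwards no column can be accepted in this phase, since it has only $j-1$ points left. The output contains all row sets. It also contains all columns, as nothing else covers row $1$. Its size is $n\bigl(1+\sum_{j=3}^k\frac1j\bigr)=(H(k)-\frac12)n$.

For the second instance, we partition row $j$ into sets of size $j$ for $j\geq4$, and each of the first three rows into pairs. The greedy phase can select the sets of rows $k,\dots,4$. The local search can then add the $3n/2$ pairs one by one. The output has size $n\bigl(H(k)-H(3)+\frac32\bigr)=(H(k)-\frac13)n$.
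\end{proof}

One might hope to close the gap between the two bounds by applying local search to the cover returned by Algorithm~\ref{alg:general}. This fails already for $k=3$; see~\cite{BMW03} for examples of a similar kind. Take a cubic graph on $n$ vertices with girth larger than $t$. The points are the half-edges, each vertex gives a set of size $3$, and each edge gives a set of size $2$. Then $\OPT=n$, while the algorithm can return all $3n/2$ edges. A cover that uses the vertex set $W$ must contain every edge not induced by $W$. It can thus be smaller only if $W$ induces more than $|W|$ edges, which forces $|W|>t$.

\appendix

\section{Missing proofs}\label{app:proofs}

\subsection{Proof of Fact~\ref{fact:basic}}\label{app:fact}

For (a), call a set $T$ \emph{tight} if $p(T)=f(T)$. By submodularity, a union of tight sets is tight. If $p+\chi_e$ is not independent, then by integrality $e$ lies in a tight set. If this held for all $e$ with $p_e<a_e$, then a single tight set $T$ would contain all these elements. We would get $a(T)\leq f(T)=p(T)$ and $a\leq p$ outside $T$, contradicting $|p|<|a|$.

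For (b), let $\{e_1,\dots,e_m\}$ be a cover. Set $y_{e_i}\coloneqq f(\{e_1,\dots,e_i\})-f(\{e_1,\dots,e_{i-1}\})$, and let $y$ be $0$ elsewhere. Then $y\geq0$ and $|y|=r$. For $e_i\in S$, submodularity bounds $y_{e_i}$ by the marginal value of $e_i$ with respect to $S\cap\{e_1,\dots,e_{i-1}\}$. Summing these bounds gives $y(S)\leq f(S)$. \qed

\subsection{Proof of Lemma~\ref{lem:parity}}\label{app:parity}

We use two known results. By Rado's theorem~\cite{Rad42}, a vector $x\geq0$ is independent if and only if some linearly independent set of columns contains exactly $x_e$ columns of block $e$, for every $e$. By Lov\'asz's theorem~\cite{Lov81} (see also~\cite[Chapter~43]{Sch03}), given a list of pairs of vectors, one can find in deterministic polynomial time a largest collection of pairs whose vectors, taken with multiplicity, are linearly independent.

After deleting dependent rows, the matrix has $r$ rows. We add new coordinates, on which the original columns vanish. There are $\ell_e$ new coordinates \emph{owned by $e$}, for every $e\in E$, and $r-t$ \emph{spare} ones. We then list the following pairs:
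\begin{enumerate}
\item[(i)] any two distinct columns of the same block;
\item[(ii)] any column of a block $e$, together with the unit vector of a coordinate owned by $e$;
\item[(iii)] any column, together with the unit vector of a spare coordinate.
\end{enumerate}
We claim that the desired $x$ exists if and only if some collection of pairs forms a basis of the extended space. Lov\'asz's algorithm finds such a collection if there is one.

A basis formed by pairs contains every new unit vector exactly once, and it contains $r$ linearly independent columns. Let $x_e$ count the columns of block $e$ that occur in its pairs of types (i) and (ii). Then $x$ is independent, each $x_e-\ell_e$ is even and nonnegative, and $|x|=r-(r-t)=t$.

Conversely, given $x$, choose columns by Rado's theorem and extend them by $r-t$ further columns to a basis of the column space. Pair the further columns with the spare unit vectors. Among the $x_e$ columns chosen from block $e$, pair $\ell_e$ with the unit vectors owned by $e$, and pair the others among themselves. \qed

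\subsection{Proof of Corollary~\ref{cor:applications}}\label{app:applications}

In each case we give a linear representation whose covers are the feasible solutions, and apply Theorem~\ref{thm:linear}. We assume that the instance is feasible.

\paragraph{Feedback Vertex Set.}
Given a loopless graph, we must delete as few vertices as possible to obtain a forest. Take a matrix over $\mathbb{F}_2$ whose rows form a basis of the cycle space, so that its columns correspond to edges. The block of a vertex consists of copies of the columns of its incident edges. The blocks of a vertex set $S$ have full rank if and only if no nonzero element of the cycle space avoids all edges incident to $S$, that is, if and only if $S$ meets every cycle. Every element of the cycle space has even degree at every vertex, so the columns of each block sum to zero. Each block therefore has rank at most $\Delta-1$.

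\paragraph{Minimum Label Spanning Tree.}
Given a multigraph with labelled edges, we must select as few labels as possible so that their edges connect all vertices. Take the vertex-edge incidence matrix over $\mathbb{F}_2$, with one block for each label. Each block has rank at most $k$. In Minimum Connected Spanning Subhypergraph, we must select as few hyperedges as possible that connect all vertices. This is the special case in which each hyperedge is replaced by a path on its vertices, with a label of its own.

\paragraph{Set Multicover.}
We must select as few sets as possible from a family $E$ so that every point $u$ lies in at least $d_u$ of them, where $d_u\leq|E|$. Number the sets from $1$ to $|E|$, and reserve $d_u$ rows of a rational matrix for each point $u$. The block of the $i$-th set has one column for each of its points $u$. This column equals $(1,i,\dots,i^{d_u-1})$ in the rows of $u$ and is zero elsewhere. By the Vandermonde determinant,
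\[
f(S)=\sum_u\min\bigl(d_u,\;|\{e\in S:u\in e\}|\bigr).
\]
So the covers are exactly the feasible solutions, and each block has rank at most $k$. \qed

\end{document}
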